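\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Rigorous theory of the Curie temperature\\
for double exchange with quantum phonons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferromagnetic long--range order at positive temperature is proved for a
three--dimensional double--exchange model with classical core spins and
quantum phonons, at half doping and with flux $\pi$ per plaquette. No direct
exchange is added. For all values of the hopping $t$, the polaron energy
$E_p$ and the phonon frequency $\omega$, the Curie temperature lies between
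two universal multiples of $te^{-E_p/\omega}+t^2/(t+E_p)$. The upper bound
also holds without flux and at every doping. For a rigid lattice we find
$T_c>0.06\,t$. The order follows from an infrared bound produced by the
hopping term itself.
\end{abstract}

\section*{Introduction}

Ferromagnetism in the doped manganese perovskites has been attributed to
double exchange (DE) since the work of Zener \cite{zen} and of Anderson and
Hasegawa \cite{ah}. An $e_g$--electron whose spin is tied to the local
$t_{2g}$ spin gains kinetic energy when neighbouring core spins align. Millis
et al \cite{mls} argued that this mechanism must be supplemented by a strong
coupling to the lattice, and Zhao et al \cite{zhao} found a large oxygen
isotope shift of the Curie temperature $T_c$, which they interpreted by
polaronic narrowing of the band. The minimal model containing spin, charge
and lattice is, at infinite Hund's rule coupling,
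\begin{align}
H&=\sum_{b}K_b+\omega\sum_x a_x^\dagger a_x
+g\omega\sum_x(a_x+a_x^\dagger)(\rho_x-\tfrac12)\;, \label{H}\\
K_{xy}&=-t\,\eta_{xy}\,(z_x^\dagger z_y)\,c_x^\dagger c_y+H.c. \nonumber
\end{align}
Here $b=xy$ runs over the bonds of a cubic lattice, $c_x$ is a spinless
fermion, $\rho_x=c_x^\dagger c_x$, $a_x$ is a local phonon, and
$\eta_{xy}=\pm1$. The core spin is a classical unit vector
$\n_x=z_x^\dagger\boldsymbol\sigma z_x$, with $z_x$ a unit spinor. The polaron
energy is $E_p=g^2\omega$.

Bishop and R\"oder \cite{br} reviewed two complementary mean--field theories
of such models. Millis et al \cite{msm} use dynamical mean--field theory with
frozen phonons, while R\"oder et al \cite{rzb} combine a static mean field for
the spins with a variational treatment of the phonons. Both find that the
lattice lowers $T_c$. The review calls for a theory which shows how the
transition depends on the different time scales in the problem. Quantum
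phonons have since been treated in a coherent potential approximation by
Green and Edwards \cite{green,edw}, and in Monte Carlo studies of a
variational effective model \cite{wfi}. Without phonons, accurate numerical
values of $T_c$ were obtained by Motome and Furukawa \cite{mf}.

The rigorous results on DE ferromagnetism in the literature, such as those of
Kubo \cite{kubo} and Shen \cite{shen}, concern ground states. We know of no
published proof that DE orders at any positive temperature, even for $g=0$.
The usual tool for a continuous symmetry is the infrared bound of Fr\"ohlich,
Simon and Spencer \cite{fss}. It needs reflection positivity, which Lieb
\cite{lieb,mn} established for half--filled bands with flux $\pi$. It also
needs a coupling between neighbouring order parameters, in which a square can
be completed. In the fermion models of Goto and Koma \cite{gk} this coupling
is part of the Hamiltonian, and in the work of Salmhofer and Seiler \cite{ss}
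it results from integrating out a gauge field. Equation (\ref{H}) has no such
term, and integrating out the electrons leaves a nonlocal interaction of
arbitrarily many spins. Recent proofs of order by other methods treat
Gross--Neveu models with many flavours \cite{fg} and the Hubbard
antiferromagnet at strong coupling \cite{hub}.

In this paper we prove that (\ref{H}) with flux $\pi$ has a Curie transition,
and determine $T_c$ up to a bounded factor for all couplings and phonon
frequencies. The next section states the result. We then identify the polaron
energy scale and treat the paramagnetic phase. This is followed by the
infrared bound, which is applied first to pure DE and then to polarons. We
close with the problems that remain open.

\section*{The Curie temperature and the isotope effect}

Let $\Lambda$ be a periodic cube of $N=L^3$ sites, with $L=6,10,14,\dots$.
By \textbf{flux $\pi$} we mean
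$\eta_{x,x+e_\mu}=(-1)^{x_1+\dots+x_{\mu-1}}$, so that the signs multiply to
$-1$ around every plaquette. We take $t,\omega>0$, $g\ge0$, $\hbar=k_B=1$ and
$\beta=1/T$. At fixed spins the partition function is
$Z(\n)=\Tr e^{-\beta H}$ and the thermal average is $\av{\cdot}_\n$. The full
average $\av\cdot$ includes an integration over the spins with weight
$Z(\n)$. Define the order parameter $m\ge0$ by
\[
m^2=\liminf_{L\to\infty}\av{|\bar\n|^2}\;,\qquad
\bar\n=N^{-1}\sum_x\n_x\;,
\]
and let $T_c$ be the supremum of the temperatures with $m>0$. Finally put
\begin{equation}
\xi=e^{-g^2}=e^{-E_p/\omega}\;,\qquad
\Theta=t\,\xi+\frac{t^2}{t+E_p}\;.
\end{equation}

\medskip\noindent\textbf{Theorem.} {\it There are constants
$\varepsilon_0,C_0>0$, independent of all parameters, with the following
properties.
\begin{itemize}
\item[(a)] If $T\ge C_0\Theta$, then
$|\av{\n_x\cdot\n_y}|\le6\cdot2^{-|x-y|}$, where $|x-y|$ is the lattice
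distance. This holds for any signs $\eta$, and with any chemical potential
added to (\ref{H}).
\item[(b)] For flux $\pi$ and $0<T\le\varepsilon_0\Theta$ one has
$m\ge\varepsilon_0$. Hence
\[
\varepsilon_0\,\Theta\le T_c\le C_0\,\Theta\;.
\]
\item[(c)] For flux $\pi$ and $g=0$ one has $m^2\ge1-16.5\,T/t$. Hence
$T_c>0.06\,t$.
\end{itemize}}

Parts (b) and (c) refer to half doping. Indeed the antiunitary particle--hole
map $c_x\to(-1)^{x_1+x_2+x_3}c_x^\dagger$, $a_x\to-a_x$ preserves (\ref{H})
for every $\n$, so that $\av{\rho_x}_\n=\frac12$. The flux is a real
restriction: the ferromagnetic band then has Dirac points in place of a Fermi
surface, and we do not prove order for $\eta\equiv1$. For orientation, the
Monte Carlo value for the latter band at half doping and $g=0$ is
$T_c\approx0.14\,t$ \cite{mf}.

Isotopic substitution changes $\omega$ at fixed $t$ and $E_p$. The theorem
says that
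\begin{equation}
\ln\frac{t}{T_c}=\min\Big\{\frac{E_p}{\omega}\,,\;
\ln\Big(1+\frac{E_p}{t}\Big)\Big\}+O(1) \label{iso}
\end{equation}
with a universally bounded remainder. At strong coupling $T_c$ therefore
follows the exponentially narrowed bandwidth until $E_p/\omega$ reaches
$\ln(E_p/t)$. For heavier ions the band--narrowing law fails, and $T_c$ stays
of order $t^2/E_p$. No finite coupling destroys the ferromagnet. The scales
$t\xi$ and $t^2/E_p$ are familiar from strong--coupling perturbation theory
as those of coherent and virtual polaron hopping \cite{lf,hf}. What is proved
here is that order occurs, and that these two scales fix $T_c$ everywhere,
including at intermediate coupling.

Below, $C$ and $\varepsilon$ denote positive numerical constants which may
change from line to line. For flux $\pi$ translations are symmetries up to a
gauge transformation, so the local averages which we use are the same at all
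sites. We also need the standard bound for Schatten norms
\begin{equation}
\|e^{-s(H+W)}\|_p^p\le\Tr e^{-ps(H+\re W)}\;,\qquad p\ge1\;, \label{sch}
\end{equation}
where $W$ is bounded and $\re W=(W+W^\dagger)/2$. It follows from the Trotter
formula and H\"older's inequality, since the anti--Hermitian part of $W$
contributes only unitary factors.

\section*{The polaron energy scale}

The Lang--Firsov transformation \cite{lf} writes the electron as a polaron
$f_x$ times a displacement operator. Up to a constant,
\begin{equation}
H=\sum_xP_x+\sum_bK_b\;,\qquad P_x=\omega a_x^\dagger a_x\;,\qquad
c_x=f_xX_x\;,\qquad X_x=e^{g(a_x-a_x^\dagger)}\;, \label{LF}
\end{equation}
where $a_x$ is now the displaced phonon, which commutes with the $f_y$. The
vacuum expectation of $X_x$ is $\sqrt\xi$. The next lemma shows that a larger
hopping amplitude has to be paid for with phonon energy.

\medskip\noindent\textbf{Lemma 1.} {\it Let $X=e^{\ell(a-a^\dagger)}$ with
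real $\ell\ne0$, and let $R$ commute with $a,a^\dagger$ and have
$\|R\|\le1$. For every unit vector $\varphi$,
\begin{equation}
|(\varphi,RX\varphi)|\le e^{-\ell^2/2}+4\|a\varphi\|/|\ell|\;. \label{disp}
\end{equation}
Consequently, for $0<\theta\le1$ and all spins,}
\begin{equation}
\pm K_{xy}\le\theta(P_x+P_y)+16\,\Theta/\theta\;. \label{form}
\end{equation}

\noindent\textbf{Proof.} Split $\varphi=\varphi_0+\varphi_1$, where
$\varphi_0$ is the component with no $a$--phonon. Then
$\|a^\dagger\varphi_1\|\le\sqrt2\|a\varphi\|$ and
$|(\varphi_0,RX\varphi_0)|\le e^{-\ell^2/2}$. The identities
$\ell X=Xa-aX=Xa^\dagger-a^\dagger X$ give, respectively,
\[
|\ell(\varphi_1,RX\varphi)|\le(1+\sqrt2)\|a\varphi\|\;,\qquad
|\ell(\varphi_0,RX\varphi_1)|\le\sqrt2\|a\varphi\|\;.
\]
Adding the three terms proves (\ref{disp}).

If $E_p<t$, then (\ref{form}) follows from $\|K_b\|\le t\le2\Theta$. If
$E_p\ge t$, we apply (\ref{disp}) to $X_x^\dagger X_y$, with
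$a=(a_y-a_x)/\sqrt2$ and $\ell=\sqrt2g$. In a state where $P_x+P_y$ has
expectation $\bar P$, the expectation of $\pm K_{xy}$ is at most
\[
2t\xi+4\sqrt2\,t\,(\bar P/E_p)^{1/2}
\le2t\xi+\theta\bar P+8t^2/(\theta E_p)\;.
\]
Since $1/E_p\le2/(t+E_p)$, this is (\ref{form}). \hfill$\Box$

\medskip
Let $Z_1$ be the partition function of an isolated site. The
Peierls--Bogoliubov inequality gives $Z(\n)\ge Z_1^N$. Replacing $P_x$ by
$P_x/k$, with $k$ an integer, multiplies $Z_1$ by
$(1-e^{-\beta\omega})/(1-e^{-\beta\omega/k})\le k$. Thus (\ref{form}) with
$\theta=1/12$, and the Peierls--Bogoliubov inequality once more, yield
\[
\exp\Big(\frac\beta4\sum_x\av{P_x}_\n\Big)
\le\frac{\Tr e^{-\beta(H-\sum_xP_x/4)}}{Z(\n)}
\le\big(4e^{C\beta\Theta}\big)^N\;.
\]
For flux $\pi$ we conclude, using (\ref{form}) with $\theta=1$, that
\begin{equation}
\av{P_x}\le C\Theta\;,\qquad|\av{K_b}|\le C\Theta
\qquad\mbox{for }T\le\Theta\;. \label{en}
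\end{equation}

\section*{The paramagnetic phase}

We prove (a) by an expansion in connected clusters. For a set $\mathcal B$ of
bonds let $Z_{\mathcal B}(\n)$ be the partition function with hopping only on
$\mathcal B$, divided by $Z_1^N$. A chemical potential, if present, is
included in $Z_1$. Put
\[
\Delta_{\mathcal B}=\sum_{\mathcal B'\subset\mathcal B}
(-1)^{|\mathcal B\setminus\mathcal B'|}Z_{\mathcal B'}\;,
\qquad\mbox{so that}\qquad
Z_{\mathcal B}=\sum_{\mathcal B'\subset\mathcal B}\Delta_{\mathcal B'}\;.
\]
The weight $\Delta_{\mathcal B}$ factorizes over connected components, and
each factor is invariant under a common rotation of its spins. For $x\ne y$ a
term therefore contributes to $\av{\n_x\cdot\n_y}$ only if one component
$\mathcal C$ contains both sites.

At fixed $\mathcal C$, the other components sum to the normalized partition
function with all bonds touching $\mathcal C$ removed. This is positive. By
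the Peierls--Bogoliubov inequality it is at most the full one, because the
removed $K_b$ have zero average when they are absent from the Hamiltonian.
Hence
\[
|\av{\n_x\cdot\n_y}|\le\sum_{\mathcal C\ni x,y}\;
\sup_\n|\Delta_{\mathcal C}(\n)|\;.
\]

Let $\mathcal C$ have $k$ bonds, and thus at most $k+1$ sites. Multiply each
$K_b$ by a complex number $s_b$ with $|s_b|\le217$. By (\ref{sch}) with $p=1$
and (\ref{form}) with $\theta=1/(12\cdot217)$,
\[
|Z_{\mathcal C}(s)|\le\big(2e^{C\beta\Theta}\big)^{k+1}\le3^{k+1}
\]
for $T\ge C_0\Theta$, if $C_0$ is large enough. Now $\Delta_{\mathcal C}$ is
the integral of $\partial_{s_1}\cdots\partial_{s_k}Z_{\mathcal C}$ over
$[0,1]^k$, and Cauchy's estimate gives
$|\Delta_{\mathcal C}|\le216^{-k}3^{k+1}$. There are at most $36^k$ such
clusters, since each is traced out by a walk of $2k$ steps from $x$. Summing
$3\cdot2^{-k}$ over $k\ge|x-y|$ proves (a).

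\section*{Reflection positivity and an infrared bound}

From now on the flux is $\pi$. The idea is to couple the source to a fermion
bilinear which is local in space but \textbf{nonlocal in imaginary time}.
Such a source can be absorbed into the hopping at a Gaussian cost.

Let $w$ be an operator of finite rank on $L^2(0,\beta)$, with
Hilbert--Schmidt norm $\|w\|$. Set $w_x=w$ on even sites and $w_x=w^\dagger$
on odd sites, and define
\begin{equation}
B_x=\ii\iint w_x(\tau,\tau')\,c_x^\dagger(\tau)c_x(\tau')\,d\tau\,d\tau'\;,
\qquad
\mathcal Z(\lambda)=\Big\langle\TT\exp\sum_x\lambda_x\,n_x^zB_x\Big\rangle\;.
\label{B}
\end{equation}
Here $c^\dagger(\tau)=e^{\tau H}c^\dagger e^{-\tau H}$, likewise for $c$, and
$\TT$ is fermionic time ordering. Since $w$ has finite rank, $\mathcal Z$ is
a polynomial.

\medskip\noindent\textbf{Lemma 2.} {\it (i) Let $\phi_{xy}=-\phi_{yx}$ be
real numbers on the bonds, and $\lambda_x=t\sum_y\phi_{xy}$. Then
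\begin{equation}
|\mathcal Z(\lambda)|\le\exp\Big(\|w\|^2\sum_b\phi_b^2\Big)\;. \label{gd}
\end{equation}
(ii) For $S\subset\Lambda$ let $\mathcal E(S)=\av{\TT\prod_{x\in S}n_x^zB_x}$.
If $q>0$ and $|\mathcal E(\Lambda)|\le q^N$, then $|\mathcal E(S)|\le q^{|S|}$.}

\medskip\noindent\textbf{Proof.} {\it Step 1: the determinant.} We use the
form (\ref{H}) and its path integral. The operators $g\omega(a_x+a_x^\dagger)$
become independent, centred, real Gaussian paths $u_x(\tau)$. Let $h(\tau)$
be the Hermitian one--electron matrix with entries
$-t\eta_{xy}z_x^\dagger z_y$ on the bonds and $u_x(\tau)$ on the diagonal.
Let $D=\ii\partial_\tau$ with antiperiodic boundary conditions. Its
eigenvalues are the Matsubara frequencies $\nu$. Integrating out the fermions
gives
\begin{equation}
\mathcal Z(\lambda)=\lim_{\Omega\to\infty}C_\Omega\int\det\mathcal M\;,\qquad
\mathcal M=D+\ii h+V\;,\qquad V=\bigoplus_x\lambda_xn_x^zw_x\;. \label{det}
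\end{equation}
All operators are compressed to $|\nu|\le\Omega$, the constant $C_\Omega>0$
does not depend on $\lambda$, and $\int$ is the product measure on spins and
paths.

To justify the limit, note that $\Tr D^{-1}h=0$ for the symmetric cutoff.
Thus $\det\mathcal M/\det D$ equals
$e^{\Tr D^{-1}V}\det_2(1+D^{-1}(\ii h+V))$. The regularized determinant
$\det_2$ is continuous in the Hilbert--Schmidt norm \cite{simon}, so this
converges to the usual fermion determinant, with the symmetric ordering
$\rho_x-\frac12$. The diagonal of $\ii D^{-1}h$ is imaginary, so Hadamard's
inequality bounds the ratio by a constant times
\[
\prod_x\prod_{\nu>0}\Big(1+\frac{r_x^2}{\nu^2}\Big)
=\prod_x\cosh\frac{\beta r_x}2\;,\qquad
r_x^2=12t^2+\frac2\beta\int_0^\beta u_x^2\,d\tau\;.
\]
This bound is integrable, uniform in $\Omega$, and locally uniform in
$\lambda$. Hence (\ref{det}) holds together with its
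$\lambda$--derivatives, and we may work with finite matrices.

{\it Step 2: one reflection.} Cut the torus into equal halves $\Lambda_\mp$
by two parallel planes through bond midpoints, and let $\bar x$ be the mirror
image of $x$. As in \cite{lieb}, we choose a gauge in which $\eta$ is
unchanged in $\Lambda_-$, equals $1$ on the cut bonds, and obeys
$\eta_{\bar x\bar y}=-\eta_{xy}$ for bonds in $\Lambda_-$. This is possible
because the new signs have product $-1$ around every plaquette, and product
$(-1)^{L/2-1}=1$ along a straight loop crossing the planes, just as the old
ones do.

Attach to each cut bond a copy of the frequency space tensored with
$\mathbb C^2$, and let $k$ be the dimension of the sum of these spaces. The
map $J_\mp$ takes a wave function on $\Lambda_\mp$ to its values at the ends
of the cut bonds, multiplied by the local spinors $z_x$. In case (i) put
$\zeta=\bigoplus\phi_{x\bar x}\,w_x\otimes\sigma^z$, with the sum over cut
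bonds and $x\in\Lambda_-$. In case (ii) put $\zeta=0$. Note that
$w_{\bar x}=w_x^\dagger$. After the basis vectors on $\Lambda_+$ are
multiplied by $\ii$,
\[
\mathcal M=\begin{pmatrix}
A_-+tJ_-^\dagger\zeta J_-&tJ_-^\dagger J_+\\
-tJ_+^\dagger J_-&A_+-tJ_+^\dagger\zeta^\dagger J_+\end{pmatrix}\;,
\]
where $A_\mp$ contains all the remaining terms in $\Lambda_\mp$. Let
$\Gamma_\mp=tJ_\mp A_\mp^{-1}J_\mp^\dagger$. Then
\begin{align}
\frac{\det\mathcal M}{\det A_-\det A_+}
&=\det\begin{pmatrix}1+\zeta\Gamma_-&\Gamma_+\\
-\Gamma_-&1-\zeta^\dagger\Gamma_+\end{pmatrix}
=\det\left[\begin{pmatrix}1&\Gamma_+\end{pmatrix}\mathcal U
\begin{pmatrix}1\\ \Gamma_-\end{pmatrix}\right]\;, \label{key}\\
\mathcal U&=\begin{pmatrix}1&\zeta\\
-\zeta^\dagger&1-\zeta^\dagger\zeta\end{pmatrix}\;. \nonumber
\end{align}
For the second equality, add $\zeta^\dagger$ times the first block row to the
second, which makes the lower right block $1$, and take the Schur complement.

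Denote by $\wedge Y$ the vector of $k\times k$ minors of a $2k\times k$
matrix $Y$. The Cauchy--Binet formula and the independence of the two halves
turn (\ref{key}) into
\begin{gather}
\int\det\mathcal M=\big(\Phi_+,(\wedge^k\mathcal U)\,\Phi_-\big)\;,
\label{cb}\\
\Phi_-=\int\det A_-\;\wedge\!\begin{pmatrix}1\\ \Gamma_-\end{pmatrix}\;,\qquad
\Phi_+=\int\det A_+^\dagger\;\wedge\!
\begin{pmatrix}1\\ \Gamma_+^\dagger\end{pmatrix}\;. \nonumber
\end{gather}
By Jacobi's identity for the minors of an inverse, these integrands are
polynomials in the entries of $A_-$ and $A_+^\dagger$. So (\ref{cb}) needs no
invertibility assumption.

In our gauge $A_+^\dagger$ is exactly the matrix $A_-$ built from the mirrored
data $\n_{\bar x}$, $-u_{\bar x}$ and the complex conjugate sources. The
measure is invariant under $u\to-u$. Therefore $\|\Phi_\mp\|^2$ equals
$\int\det\mathcal M$ for the system in which the sources in $A_\mp$ are
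mirrored onto the other half, and $\zeta=0$.

It remains to bound $\wedge^k\mathcal U$. The singular value decomposition of
$\zeta$ splits $\mathcal U$ into blocks
$\left(\begin{smallmatrix}1&s\\-s&1-s^2\end{smallmatrix}\right)$. Such a
block has determinant $1$ and squared Hilbert--Schmidt norm $2+s^4$. Its
singular values are thus $e^{\pm y}$ with $2\sinh y=s^2$, and $y\le s^2/2$.
The norm of $\wedge^k\mathcal U$ is the product of the $k$ largest singular
values of $\mathcal U$, so
\begin{equation}
\|{\wedge^k\mathcal U}\|\le e^{\frac12\Tr\zeta^\dagger\zeta}
\le\exp\Big(\|w\|^2\sum_{b\ {\rm cut}}\phi_b^2\Big)\;. \label{norm}
\end{equation}

{\it Step 3: repeated reflections.} The rest is the maximum argument of
Fr\"ohlich et al \cite{fils}. For (i) let
$F(\phi)=|\mathcal Z(\lambda)|\exp(-\|w\|^2\sum_b\phi_b^2)$. Equations
(\ref{cb}) and (\ref{norm}) give
\[
F(\phi)^2\le F(\phi^-)F(\phi^+)\;,
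\]
where $\phi^\mp$ is mirror symmetric, agrees with $\phi$ in $\Lambda_\mp$,
and vanishes on the cut. Consider the finitely many fields whose values are
$0$ or $\pm$ a value of the given field. Among the maximizers of $F$ take one
with the fewest nonzero bonds. If it had a nonzero bond, a cut through that
bond would produce two maximizers, at least one of them with fewer nonzero
bonds. Hence the maximum is $F(0)=1$.

For (ii), extract the coefficient of $\prod_{x\in S}\lambda_x$ in (\ref{cb}),
where now $\mathcal U=1$. This gives
$|\mathcal E(S)|^2\le\mathcal E(S^-)\mathcal E(S^+)$, where $S^\mp$ is the
union of $S\cap\Lambda_\mp$ and its mirror image. Since $|S^-|+|S^+|=2|S|$,
both $S^\mp$ maximize $|\mathcal E(S)|q^{-|S|}$ whenever $S$ does. Start with
a block consisting of one site, which lies in $S$ or in its complement.
Reflection in a face of the block doubles its length, or extends it around
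the torus. After finitely many steps the maximizer is $\Lambda$ or
$\emptyset$, and so the maximum is $1$. \hfill$\Box$

\medskip
Let $v$ be real with $\sum_xv_x=0$, and let $-\Delta$ be the lattice
Laplacian. We take $\phi_{xy}$ to be the difference of $(-\Delta)^{-1}v$
between $x$ and $y$, so that $\lambda=tv$. To second order, (\ref{gd}) says
\[
t^2\sum_{x,y}v_xv_y\re\av{n_x^zn_y^z\,\TT B_xB_y}
\le2\|w\|^2\,(v,(-\Delta)^{-1}v)\;.
\]
Summing over an orthonormal basis of such $v$, and over the three spin
components, we obtain the \textbf{sum rule}
\begin{equation}
\Big\langle\sum_{x,y}\mathsf V_{xy}\re\av{\TT B_xB_y}_\n\Big\rangle
\le\frac{6I_L\|w\|^2}{t^2}\;,\qquad
\mathsf V_{xy}=\frac{\delta_{xy}}N-\frac{\n_x\cdot\n_y}{N^2}\;. \label{sum}
\end{equation}
Here $I_L=N^{-1}\sum_{q\ne0}[2\sum_\mu(1-\cos q_\mu)]^{-1}$ tends to Watson's
integral $I=0.25273\ldots$.

The matrix $\mathsf V$ is positive semidefinite, because the Gram matrix
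$\n_x\cdot\n_y$ is positive semidefinite with trace $N$. For real numbers
$G_x$ one has $\sum\mathsf V_{xy}G_xG_y=\Var(G\n)$, where the spatial variance
of a vector field is
\begin{equation}
\Var(\mathbf O)=\frac1N\sum_x|\mathbf O_x-\bar{\mathbf O}|^2
=\frac1{2N^2}\sum_{x,y}|\mathbf O_x-\mathbf O_y|^2\;. \label{var}
\end{equation}

\section*{Pure double exchange}

For $g=0$ the matrix $h$ is static. Put $\Delta_0^2=6t^2$, and take $w$
diagonal in frequency, with $w(\nu)=\nu/(\nu^2+\Delta_0^2)$ in a finite
symmetric range. With $\mathcal G=(\nu+\ii h)^{-1}$, Wick's theorem gives
\[
\av{\TT B_xB_y}_\n=G_xG_y-\sum_\nu w(\nu)^2\,\mathcal G_{xy}\mathcal G_{yx}\;,
\qquad
G_x=\sum_\nu w(\nu)\,\nu\,\big[(\nu^2+h^2)^{-1}\big]_{xx}\;.
\]
Since $(h^2)_{xx}\le\Delta_0^2$, Jensen's inequality shows that
$G_x\ge\|w\|^2$ for \textbf{every} spin configuration. Moreover
$|G_x\n_x-G_y\n_y|^2\ge G_xG_y|\n_x-\n_y|^2$. By (\ref{var}),
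\[
\Var(G\n)\ge\|w\|^4\,(1-|\bar\n|^2)\;.
\]
In the exchange term we use $|\mathcal G_{xx}|^2\le\nu^{-2}$ and
$\sum_{x,y}|\mathcal G_{xy}\mathcal G_{yx}|\le N\nu^{-2}$. As $L\to\infty$
the sum rule becomes
\begin{equation}
\|w\|^4(1-m^2)\le\frac{6I\|w\|^2}{t^2}+\sum_\nu\frac{w(\nu)^2}{\nu^2}\;.
\label{pure}
\end{equation}
We may now include all frequencies. With $y=\beta\Delta_0/2$,
\[
\|w\|^2=\frac\beta{4\Delta_0}\Big(\tanh y+\frac y{\cosh^2y}\Big)\;,\qquad
\sum_\nu\frac{w^2}{\nu^2}
=\frac\beta{4\Delta_0^3}\Big(\tanh y-\frac y{\cosh^2y}\Big)
\le\frac{\|w\|^2}{6t^2}\;.
\]
For $y\ge1$ one has $\|w\|^2\ge\beta/(4\Delta_0)$, and (\ref{pure}) yields
\[
1-m^2\le4\sqrt6\,\big(6I+\tfrac16\big)\,T/t<16.5\,T/t\;.
\]
For $y<1$ the right side exceeds $1$. This proves (c).

\section*{Ferromagnetic order of polarons}

With quantum phonons the electrons interact, and the determinant in
(\ref{det}) need not be positive. We recover the positivity that we need by
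localizing $B_x$ in time. Throughout this section $T\le\Theta/4$.

Divide $[0,\beta]$ into $M\ge2$ slots of length $\delta=\beta/M$. Let
$\chi_j^+$ and $\chi_j^-$ equal $2/\delta$ on the later and the earlier half
of slot $j$, respectively, and vanish elsewhere. Choose
\[
w=-\ii\sum_j|\chi_j^+\rangle\langle\chi_j^-|\;,\qquad
\|w\|^2=4M/\delta^2\;.
\]
Write $\psi_x=c_x$ on even sites and $\psi_x=c_x^\dagger$ on odd sites. Under
time ordering $B_x=\sum_jB_{xj}$, where $B_{xj}$ is the mean of
$\psi_x^\dagger(\tau)\psi_x(\tau')$ over $\tau$ in the later and $\tau'$ in
the earlier half of slot $j$. Its expectation $G_x=\av{B_{xj}}_\n\ge0$ is a
time average of the local Green function, and does not depend on $j$. By
particle--hole symmetry it can be computed with $\psi_x=c_x$ on both
sublattices.

Inserting $B_{xj}$ into the trace replaces the factor $e^{-\delta H}$ of slot
$j$ by $\Psi_x^\dagger\Psi_x$, where
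\[
\Psi_x=\frac2\delta\int_0^{\delta/2}e^{-(\delta/2-s)H}\,\psi_x\,e^{-sH}\,ds\;.
\]
For two slots at distance $l=|j-j'|\ge1$, the Hermitian form
$\Tr[A^\dagger e^{-(l-1)\delta H}A'e^{-(M-l-1)\delta H}]$ is positive
semidefinite. Its Schwarz inequality, with $A=\sum_xv_x\Psi_x^\dagger\Psi_x$
for real $v$ and $A'=e^{-\delta H}$, reads
\[
\sum_{x,y}v_xv_y\av{\TT B_{xj}B_{yj'}}_\n\ge\Big(\sum_xv_xG_x\Big)^2\;.
\]
As $\mathsf V\ge0$, each of the $M(M-1)$ pairs $j\ne j'$ contributes at least
$\av{\Var(G\n)}$ to (\ref{sum}). For $j=j'$ the terms with $x=y$ vanish,
because the same smeared fermion occurs twice. The other terms are bounded by
\[
\kappa=\max_{x\ne y}|\av{\n_x\cdot\n_y\,\TT B_{x1}B_{y1}}|\;,
\]
and $\kappa\le1$ by H\"older's inequality. The sum rule therefore implies
\[
(M-1)\av{\Var(G\n)}\le24I_L/(t\delta)^2+\kappa\;.
\]

Fix $G_*>0$ and let $\mathbf O_x=\min(G_x,G_*)\,\n_x$. Projection onto a ball
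does not increase distances, so $\Var(\mathbf O)\le\Var(G\n)$. Also
\[
\frac1N\sum_x\min(G_x,G_*)=\bar{\mathbf O}\cdot\bar\n
+\frac1N\sum_x(\mathbf O_x-\bar{\mathbf O})\cdot\n_x
\le G_*|\bar\n|+\Var(\mathbf O)^{1/2}\;.
\]
Averaging, we arrive at
\begin{equation}
G_*\av{|\bar\n|^2}^{1/2}\ge\av{\min(G_x,G_*)}
-C\Big[\,T\delta\Big(\frac1{t^2\delta^2}+\kappa\Big)\Big]^{1/2}\;.
\label{crit}
\end{equation}

To bound $G_x$ from below we use a spectral representation. Give operators
the scalar product $(A,A')_\n=\av{A^\dagger A'}_\n$, and write $(A,A')$ for
its spin average. The norms are $\|\cdot\|_\n$ and $\|\cdot\|_{\rm av}$. The
map $\LL A=[H,A]$ is self--adjoint for both, and $G_x$ is an average of
$(c_x,e^{-s\LL}c_x)_\n$ over times $0\le s\le\delta$. We work in the
representation (\ref{LF}), drop the site index where possible, and put
$K=\sum_bK_b$. There are two regimes, separated by a numerical constant
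$\alpha\ge2$ which is fixed in the second.

\medskip\noindent\textbf{Weak coupling or virtual hopping:
$\xi<\alpha t/(t+E_p)$.} Choose $M$ so that
$\frac12\le(t+E_p)\delta\le1$, and take $G_*=1$. We have $(c,c)=\frac12$ and
\[
(c,\LL c)=\av{c^\dagger[K,c]}+\av{\rho\,(E_p-g\omega(a+a^\dagger))}
\le12t+E_p+2\sqrt{E_p\av P}\;.
\]
By (\ref{en}) and $\Theta\le2t$ this is at most $C(t+E_p)$. Jensen's
inequality gives $(c,e^{-s\LL}c)\ge\frac12e^{-2s(c,\LL c)}\ge\varepsilon$ for
$s\le\delta$. Since $G_x\le1$ and $\kappa\le1$, (\ref{crit}) becomes
\begin{equation}
\av{|\bar\n|^2}^{1/2}\ge\varepsilon-C\Big[\frac{T(t+E_p)}{t^2}\Big]^{1/2}
\ge\varepsilon-C\Big[\frac{(\alpha+1)T}\Theta\Big]^{1/2}\;. \label{r1}
\end{equation}

\medskip\noindent\textbf{Coherent polarons: $\xi\ge\alpha t/(t+E_p)$.} In this
regime
\begin{equation}
E_p\ge t\;,\qquad t/E_p\le2\xi/\alpha\;,\qquad t\xi\le\Theta\le2t\xi\;.
\label{reg}
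\end{equation}
Choose $M$ so that $\frac12\le\Theta\delta\le1$, and take $G_*=\xi$. We shall
prove
\begin{equation}
\av{\min(G_x,\xi)}\ge\varepsilon\,\xi\;,\qquad\kappa\le C\xi^2\;. \label{two}
\end{equation}

The first inequality says that the electron keeps a spectral weight of order
$\xi$ at energies of order $\Theta$. We begin with the polaron. By (\ref{en}),
\[
(f,\LL f)=-\tfrac12\sum_{b\ni x}\av{K_b}\le C\Theta\;.
\]
Since $|E|\le E+2Te^{-\beta E}$ for real $E$, and
$(f,e^{-\beta\LL}f)=\av{ff^\dagger}=\frac12$, it follows that
$(f,|\LL|f)\le C\Theta$. Let $\Pi$ be the spectral projection on
$|\LL|\le p\Theta$. By Markov's inequality we can fix a numerical constant
$p$, independent of $\alpha$, such that $\|\Pi f\|_{\rm av}\ge\frac12$.

Next we compare the electron with the polaron. Let $Q$ project on the states
with at least one phonon at the site, and put $Y=fP^{-1}QX(1-Q)$. Then
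$[P,Y]=fQX(1-Q)$, and hence
\begin{equation}
c-\sqrt\xi f=\LL Y-[K,Y]+f(X-\sqrt\xi)Q\;. \label{dec}
\end{equation}
The displaced vacuum has a Poisson distribution of phonons, so the operator
norm of $Y$ obeys
\[
\|Y\|^2=\frac\xi{\omega^2}\sum_{l\ge1}\frac{g^{2l}}{l!\,l^2}
\le\frac{6\xi}{\omega^2}\sum_{l\ge1}\frac{g^{2l}}{(l+2)!}
\le\frac6{E_p^2}\;.
\]
Only six bonds contribute to $[K,Y]$. Furthermore (\ref{en}), (\ref{reg}) and
$g^2\xi\le1$ give
$\av Q\le\av P/\omega\le Cg^2\Theta/E_p\le C\xi/\alpha$. Thus (\ref{dec})
implies
\[
\|\Pi(c-\sqrt\xi f)\|_{\rm av}
\le(p\Theta+12t)\frac{\sqrt6}{E_p}+2\av Q^{1/2}\le C\sqrt{\xi/\alpha}\;.
\]
We fix $\alpha$ so that the right side is at most $\sqrt\xi/4$. For each spin
configuration $G_x\ge e^{-p}\|\Pi c\|_\n^2$, and, as $\|\Pi f\|_\n\le1$,
\[
\min(\|\Pi c\|_\n,\sqrt\xi)\ge\sqrt\xi\,\|\Pi f\|_\n
-\|\Pi(c-\sqrt\xi f)\|_\n\;.
\]
By the triangle inequality the root mean square of the left side is at least
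$\sqrt\xi/4$. Hence $\av{\min(G_x,\xi)}\ge e^{-p}\xi/16$.

For the second inequality in (\ref{two}) we apply Lemma 2(ii) with the
single--slot operator $w=-\ii|\chi_1^+\rangle\langle\chi_1^-|$. Inserting
$B_{x1}$ at \textbf{all} sites replaces one factor $e^{-\delta H}$ by
$\pm\Psi^\dagger\Psi$, where
\[
\Psi=\Big(\frac2\delta\Big)^N\int_{[0,\delta/2]^N}
e^{-\delta H/2}\;\TT\prod_x\psi_x(s_x)\;d^Ns\;.
\]
H\"older's inequality gives
$|\mathcal E(\Lambda)|\le\sup_\n\|\Psi\|_{2M}^2\,Z(\n)^{-1/M}$.

Introduce auxiliary Majorana operators $\gamma_x$, with $\gamma_x^2=1$ and
normalized trace, which anticommute with each other and with the fermions.
Let $W=\sum_x\mu_x\gamma_x\psi_x$ with complex $\mu_x$. By the Dyson
expansion, the coefficient of $\prod_x\mu_x$ in $e^{-\delta(H+W)/2}$ is
$(\delta/2)^N\Psi$ times the unitary $\pm\prod_x\gamma_x$. We estimate it by
Cauchy's formula on the circles $|\mu_x|=t\sqrt\xi$. There (\ref{disp}) and
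(\ref{reg}) give
\[
-\re(\mu_x\gamma_x\psi_x)\le t\xi+\tfrac14P_x+16t^2\xi/E_p
\le\tfrac14P_x+C\Theta\;.
\]
With (\ref{form}) for $\theta=1/24$ we get
$H+\re W\ge\frac12\sum_xP_x-C\Theta N$. By (\ref{sch}) and $Z(\n)\ge Z_1^N$,
\[
\|e^{-\delta(H+W)/2}\|_{2M}^{2M}\le\big(2e^{C\beta\Theta}\big)^NZ(\n)\;.
\]
Cauchy's formula now shows that $|\mathcal E(\Lambda)|\le q^N$ with
\[
q=\frac4{\delta^2t^2\xi}\;2^{1/M}e^{C\delta\Theta}\le C\xi\;,
\]
where we used $1/(t\delta)\le2\Theta/t\le4\xi$. By Lemma 2(ii) and rotation
invariance, $\kappa\le3q^2$. This completes the proof of (\ref{two}).

Inserting (\ref{two}) into (\ref{crit}) and dividing by $\xi$ gives
\begin{equation}
\av{|\bar\n|^2}^{1/2}\ge\varepsilon-C\,(T/\Theta)^{1/2}\;. \label{r2}
\end{equation}
The bounds (\ref{r1}) and (\ref{r2}) cover all parameters and are uniform in
$L$. For $\varepsilon_0$ small enough they prove (b), and with it the theorem.

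\section*{Future directions}

For one model of coupled spin, charge and lattice, the Curie transition, its
suppression by polaron formation, and its dependence on the ionic mass have
now been established without a mean--field approximation. Equation
(\ref{crit}) also identifies the quantity which secures the order. It is the
local electron Green function, on the time scale $1/(t+E_p)$ for virtual
hopping and $1/(t\xi)$ for coherent polarons.

The most important open problem is to prove order without flux and away from
half doping. Part (a) shows that $T_c$ cannot exceed $C_0\Theta$ there
either, but the reflection used in Lemma 2 is no longer available. Quantum
core spins, finite Hund's rule coupling and the second $e_g$ orbital lie
outside the present method for the same reason.

The constants $\varepsilon_0$ and $C_0$ are far from optimal. Equation
(\ref{iso}) fixes the isotope dependence over large changes of $E_p/\omega$,
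but it does not predict the shift for $^{16}$O/$^{18}$O. We have also said
nothing about the resistivity, or about a polaron superlattice within the
ferromagnetic phase. For the latter, a version of Lemma 2 with a charge
source in place of $n_x^z$ is a natural starting point.

\end{document}
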